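\documentclass{amsart}
\title{The homotopy types of equivariant little discs operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
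\newtheorem{cex}[defn]{Counterexample}
\newtheorem{const}[defn]{Construction}

\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{prob*}{Problem}
\newtheorem*{thmA}{Theorem \ref{thm:class}}
\newtheorem*{thmB}{Theorem \ref{thm:exchange}}
\newtheorem*{thmC}{Theorem \ref{thm:multiples}}

\begin{document}

\begin{abstract}
We prove that two representations of a finite abelian group, or of a nilpotent group of odd order, have equivalent little discs operads if and only if their unit spheres are equivariantly homotopy equivalent. In particular, the little $V$-discs operad does not determine $V$, even up to homeomorphism. The equivalences are assembled from Galois symmetries, by a construction that works for every finite group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

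Let $G$ be a finite group. Every orthogonal $G$-representation $V$ has a little discs operad $\D(V)$. Its grouplike algebras in $G$-spaces are the $V$-fold loop spaces \cite{GM,Jur}, and its algebras in $G$-spectra are the $E_V$-rings. Nonequivariantly, these operads form a single sequence, running from associativity to commutativity. Equivariantly there is one for each representation, and one would like to know which of them are really different.

When $V$ is an infinite-dimensional universe, the answer belongs to the theory of $N_\infty$ operads. Blumberg and Hill \cite{BH} showed that such an operad is determined by its indexing system, which records the fixed point spaces that are nonempty. Rubin \cite{Rub}, Bonventre--Pereira \cite{BP}, and Guti\'errez--White \cite{GW} showed that all indexing systems occur, and the indexing systems of little discs operads are studied in \cite{Rub2}. All of this rests on the fact that the nonempty fixed point spaces of an $N_\infty$ operad are contractible.

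When $V$ is finite-dimensional, the fixed point spaces of $\D(V)$ are complements of subspace arrangements. They have a great deal of higher homotopy, and an equivalence of operads must match all of it, coherently and in all arities. We are left with the following

\begin{prob*}
For which finite-dimensional $V$ and $W$ are the $G$-operads $\D(V)$ and $\D(W)$ equivalent?
\end{prob*}

It is sufficient that $V \cong W$. It is necessary that the unit spheres $S(V)$ and $S(W)$ be $G$-homotopy equivalent, because $\D(V)(2) \simeq S(V)$. The gap between these two conditions is a classical subject. For instance, the relation of equivariant homeomorphism lies in it. That relation is weaker than isomorphism in general \cite{CS}, but the two agree for groups of odd order \cite{HP,MR}.

There is good reason to expect similar rigidity from operads. If $G$ is cyclic and acts freely on $S(V)$, then $\D(V)$ determines all configuration spaces of $L \times \bR$, where $L = S(V)/G$ is a lens space. Longoni and Salvatore \cite{LS} proved that the configuration spaces of $L$ itself can distinguish homotopy equivalent lens spaces. Nevertheless, the answer lies at the opposite end of the gap.

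\begin{thmA}
Suppose $G$ is nilpotent and its Sylow $2$-subgroup is abelian. Then $\D(V)$ and $\D(W)$ are equivalent if and only if $S(V)$ and $S(W)$ are $G$-homotopy equivalent.
\end{thmA}

This covers all abelian groups and all $p$-groups with $p$ odd. The full statement also gives complete numerical invariants. For example, let $\lambda$ be a faithful complex character of $C_n$, and let $a_i$ and $b_i$ be prime to $n$. Then
\[
\D(\lambda^{a_1} \oplus \cdots \oplus \lambda^{a_m}) \simeq \D(\lambda^{b_1} \oplus \cdots \oplus \lambda^{b_m})
\iff \textstyle\prod a_i \equiv \pm \prod b_i \pmod n .
\]
Thus the $C_7$-operads $\D(\lambda \oplus \lambda)$ and $\D(\lambda^2 \oplus \lambda^4)$ are equivalent, although the representations are not equivariantly homeomorphic. We stress that these are equivalences of topological $G$-operads, with no localization and no bound on arity. One consequence is that $L(7,1) \times \bR$ and $L(7,2) \times \bR$ have homotopy equivalent configuration spaces of any number of points (Corollary \ref{cor:lens}). The two-point case is due to Raptis and Salvatore \cite{RS}.

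The equivalences come from the next result, which has no hypothesis on $G$. Write $\Pi = (\bZ/|G|)^\times$ for the Galois group that acts on the characters of $G$.

\begin{thmB}
For any complex representation $X$, real representation $Y$, and $\alpha, \beta \in \Pi$, there is an equivalence $\D(X^\alpha \oplus X^\beta \oplus Y) \simeq \D(X \oplus X^{\alpha\beta} \oplus Y)$.
\end{thmB}

This solves the problem up to multiples for all finite groups. The dimensions of fixed subspaces play the role that indexing systems play for universes.

\begin{thmC}
Let $n = 2|\Pi|$. Then $\D(V^{\oplus n})$ and $\D(W^{\oplus n})$ are equivalent if and only if $\dim V^H = \dim W^H$ for every subgroup $H \subset G$.
\end{thmC}

For complex representations, the same dimensions determine the rational and $\ell$-adic homotopy types of $\D(V)$ itself (Corollary \ref{cor:local}). On the other hand, Theorem \ref{thm:class} does need a hypothesis on $G$: it fails for the dihedral group of order $32$ (Counterexample \ref{cex:dihedral}). We do not know whether it holds for all groups of odd order.

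Here is the idea behind Theorem \ref{thm:exchange}. As in \cite{Rub}, we first replace operads with combinatorial objects. Ours are the face posets of hyperplane arrangements, and they turn direct sums into products. An automorphism $\gamma$ of $\bC$ identifies the profinite completions of the objects attached to $X$ and to its conjugate. We apply $\gamma$ to one summand and $\gamma^{-1}$ to another. Neither map need come from a map of spaces, but their effects on rational homotopy theory cancel. An arithmetic square then produces an integral equivalence.

Several ingredients come from earlier work. The use of Galois symmetries and arithmetic squares is due to Sullivan \cite{Sul1}. Boavida de Brito and Horel \cite{BdBH} obtained symmetries of completed little discs operads by acting on one factor of a product, and Galois actions on configuration categories are constructed in \cite{BHK}. Our use of weights follows \cite{Sul2,CH}. The rational cancellation is a relative of Krannich and Kupers' theorem that double stabilization is null on orientation-preserving automorphisms of the rational little discs operad \cite{KK}; see also the equivariant formality theorem of \cite{BCH}. These results on operads are rational or profinite. Finally, the homotopy classification of linear spheres is due to tom Dieck for $p$-groups \cite[Chapter 9]{tD} and to Kawakubo for abelian groups \cite{Kaw}.

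\subsection*{Organization}
In \S\ref{sec:class}, we deduce the classification from Theorem \ref{thm:exchange} and give the dihedral counterexample. In \S\ref{sec:model}, we construct a combinatorial model of $\D(V)$. In \S\ref{sec:exchange}, we reduce Theorem \ref{thm:exchange} to a statement about arrangements over number fields, Theorem \ref{thm:key}. We construct the necessary Galois symmetries in \S\ref{sec:galois}, and we prove Theorem \ref{thm:key} in \S\ref{sec:proof}.

\subsection*{Conventions}
The group $G$ is finite. Representations are finite-dimensional, and they are real unless we say otherwise. Diagrams of spaces or of cochain algebras are regarded as objects of functor $\infty$-categories, so an equivalence of diagrams is always coherent. A \emph{finite space} is one with the homotopy type of a finite CW complex. A \emph{chain} in a poset is a nonempty, totally ordered subset.

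\section{The classification of little discs operads}\label{sec:class}

In this section we state the exchange theorem and work out its consequences. Its proof, which does not use these consequences, occupies the rest of the paper.

\subsection{Little discs operads}
A \emph{little $V$-disc} is a self-map of the closed unit disc in $V$ of the form $v \mapsto rv + x$, with $r > 0$. The space $\D(V)(n)$ consists of $n$-tuples of little discs whose images have disjoint interiors, and $G$ acts by conjugation. Taking centers gives a $G \times \Sigma_n$-homotopy equivalence from $\D(V)(n)$ to the ordered configuration space $\Conf_n(V)$ \cite[\S1]{GM}. In particular, $\D(V)(2) \simeq S(V)$ as $G$-spaces.

\begin{defn}
A subgroup $\Gamma \subset G \times \Sigma_n$ is a \emph{graph subgroup} if $\Gamma \cap \Sigma_n$ is trivial. A map $\OO \to \OO'$ of $G$-operads is a \emph{weak equivalence} if $\OO(n)^\Gamma \to \OO'(n)^\Gamma$ is a weak homotopy equivalence for all $n$ and all graph subgroups $\Gamma$. We write $\OO \simeq \OO'$ if there is a zig-zag of weak equivalences between $\OO$ and $\OO'$.
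\end{defn}

\subsection{The exchange theorem}
Let $\Pi = (\bZ/|G|)^\times$ be the Galois group of $\bQ(e^{2\pi i/|G|})$. It acts on characters, and hence on isomorphism classes of both real and complex representations. We write $X^\alpha$ for the conjugate of $X$ by $\alpha \in \Pi$, and $\Pi_X$ for the stabilizer of $X$.

\begin{defn}
Suppose $X$ is irreducible, and that the irreducible summands of $V$ conjugate to $X$ are $X^{\alpha_1}, \dots, X^{\alpha_m}$, listed with multiplicity. Define
\[
m_X(V) = m \qquad\text{and}\qquad \delta_X(V) = \alpha_1 \cdots \alpha_m \in \Pi/\Pi_X .
\]
\end{defn}

The following standard fact holds over both $\bR$ and $\bC$.

\begin{lem}\label{lem:dims}
We have $m_X(V) = m_X(W)$ for all irreducible $X$ if and only if $\dim V^H = \dim W^H$ for all $H \subset G$.
\end{lem}

\begin{proof}
Conjugation does not change the dimensions of fixed subspaces. Conversely, suppose the dimensions agree, and let $\psi$ be the character of $\sum_\alpha (V^\alpha - W^\alpha)$. Then $\psi$ is constant on the generators of each cyclic subgroup, and its sum over each cyclic subgroup is zero. Hence $\psi = 0$, by induction on the order of an element. The multiplicity of $X$ in $\psi$ is $|\Pi_X|(m_X(V) - m_X(W))$.
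\end{proof}

\begin{thm}\label{thm:exchange}
Let $G$ be any finite group, $X$ a complex representation, $Y$ a real representation, and $\alpha, \beta \in \Pi$. Then
\[
\D(X^\alpha \oplus X^\beta \oplus Y) \simeq \D(X \oplus X^{\alpha\beta} \oplus Y).
\]
\end{thm}

Applying this repeatedly, we may replace a summand $X^{\alpha_1} \oplus \cdots \oplus X^{\alpha_m}$ with $X^{\oplus (m-1)} \oplus X^{\alpha_1 \cdots \alpha_m}$ whenever $X$ has a complex structure. The next result follows at once.

\begin{cor}\label{cor:suff}
Suppose that $m_X(V) = m_X(W)$ and $\delta_X(V) = \delta_X(W)$ for every irreducible $X$, and that every irreducible with no invariant complex structure has the same multiplicity in $V$ and $W$. Then $\D(V) \simeq \D(W)$.
\end{cor}

\begin{thm}\label{thm:multiples}
Let $G$ be any finite group and $n = 2|\Pi|$. Then $\D(V^{\oplus n}) \simeq \D(W^{\oplus n})$ if and only if $\dim V^H = \dim W^H$ for all $H \subset G$.
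\end{thm}

\begin{proof}
The sphere $\D(V^{\oplus n})(2)^H$ determines $\dim V^H$. Conversely, suppose the dimensions agree. Since $V^{\oplus 2}$ underlies $V \otimes \bC$, Lemma \ref{lem:dims} gives complex representations $X_i$ with $V^{\oplus 2} \cong \bigoplus X_i$ and $W^{\oplus 2} \cong \bigoplus X_i^{\alpha_i}$. As $\alpha_i^{|\Pi|} = 1$, we may replace $|\Pi|$ copies of $X_i^{\alpha_i}$ with $|\Pi|$ copies of $X_i$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:class}
Suppose $G$ is a finite nilpotent group whose Sylow $2$-subgroup is abelian. For any representations $V$ and $W$, the following are equivalent:
\begin{enumerate}
\item $\D(V) \simeq \D(W)$,
\item $S(V)$ and $S(W)$ are $G$-homotopy equivalent,
\item $S(V \oplus Y)$ and $S(W \oplus Y)$ are $G$-homotopy equivalent for some $Y$,
\item $m_X(V) = m_X(W)$ and $\delta_X(V) = \delta_X(W)$ for every irreducible $X$.
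\end{enumerate}
\end{thm}

\begin{proof}
The implications $(1) \Rightarrow (2) \Rightarrow (3)$ are clear. The group $G$ is the product of an abelian group and a group of odd order. Therefore an irreducible with no complex structure is one-dimensional, and so is fixed by $\Pi$. Thus $(4) \Rightarrow (1)$ by Corollary \ref{cor:suff}.

The implication $(3) \Rightarrow (4)$ is essentially classical \cite{tD,Kaw}, but we include an argument that covers our class of groups. The invariants are additive, so we may assume $Y = 0$. Lemma \ref{lem:dims} handles $m_X$. We prove $\delta_X(V) = \delta_X(W)$ by induction on $|G|$, noting that the hypothesis on $G$ passes to subquotients. If $X$ has a nontrivial kernel $K$, then we apply the inductive hypothesis to the $G/K$-representations $V^K$ and $W^K$. So assume $X$ is faithful. Then the center of $G$ is cyclic.

Suppose $G$ is not cyclic. Then some Sylow $p$-subgroup with $p$ odd is not cyclic, so $G$ has a normal subgroup $A \cong C_p \times C_p$ \cite[Theorem 5.4.10]{Gor}. One subgroup $Z \subset A$ of order $p$ is central, and $G$ permutes the other $p$ transitively. Let $K$ be one of the latter, with normalizer $N$. A representation $U$ with $U^Z = 0$ is the direct sum of the fixed subspaces of the conjugates of $K$, so it is induced from $U^K$. Hence $U \mapsto U^K$ is an additive, Galois-equivariant bijection between the representations of $G$ and of $N/K$ that have no nonzero $Z$-fixed vectors. Since $X^Z = 0$, we obtain $\delta_X(V) = \delta_{X^K}(V^K)$, and likewise for $W$. The inductive hypothesis applies.

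Finally, suppose $G = C_n$. We may assume $n > 2$ and $X = \lambda$. Write $V = V' \oplus \bigoplus \lambda^{a_i}$ and $W = W' \oplus \bigoplus \lambda^{b_i}$, where $V'$ and $W'$ collect the nonfaithful irreducibles. We have already shown that $V'$ and $W'$ satisfy (4), so $S(W') \simeq S(V')$. Choose $c_i > 0$ with $b_i c_i \equiv a_i$ mod $n$. Joining this equivalence with the maps $z \mapsto z^{c_i}$ gives a map $S(W) \to S(V)$. Compose with the equivalence $S(V) \to S(W)$ and suspend. The result is a self-map of $S^V$ whose degrees on fixed points are $d(H) = \pm 1$ for $H \neq e$, and $d(e) = \pm\prod c_i$.

The function $d$ comes from the Burnside ring. After multiplying by $-1$ and by $1 - [G/G^2]$ as needed, we may assume $d(H) = 1$ whenever $H$ has index at most $2$. The Burnside congruences \cite[Chapter 1]{tD} say that
\[
\sum_{gH \in G/H} d(\langle g, H \rangle) \equiv 0 \pmod{|G/H|}.
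\]
By downward induction, $d(H) = 1$ for all $H \neq e$, and then $d(e) \equiv 1$ mod $n$. Thus $\prod a_i \equiv \pm\prod b_i$, which says $\delta_\lambda(V) = \delta_\lambda(W)$.
\end{proof}

\begin{cor}\label{cor:lens}
If $L$ and $L'$ are homotopy equivalent lens spaces, then $\Conf_n(L \times \bR)$ and $\Conf_n(L' \times \bR)$ are $\Sigma_n$-homotopy equivalent for every $n$.
\end{cor}

\begin{proof}
We may write $L = S(V)/G$ and $L' = S(W)/G$, where $G \neq e$ is cyclic and $S(V) \simeq S(W)$ equivariantly. Then $\D(V) \simeq \D(W)$. Let $\Gamma$ be the graph of a free $G$-action with $n$ orbits. Its centralizer $G \wr \Sigma_n \subset \Sigma_{n|G|}$ acts freely on $\Conf_{n|G|}(V)^\Gamma$, and the quotient by $G^n$ is $\Conf_n((V - 0)/G) = \Conf_n(L \times \bR)$.
\end{proof}

The hypothesis on the Sylow $2$-subgroup cannot be dropped. The links below are among those studied in \cite{Wal}, and we tell them apart by Ziegler's method \cite{Zie}.

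\begin{cex}\label{cex:dihedral}
Let $G$ be dihedral of order $32$. Let $X_a = \bC$, with the generating rotation acting by $e^{2\pi i a/16}$ and a reflection acting by conjugation. Put $V = X_1 \oplus X_1$ and $W = X_3 \oplus X_{11}$. The formula $(z,w) \mapsto (z^3, w^{11})$ induces a $G$-map $S(V) \to S(W)$ of degree $33$. It has degree $\pm 1$ on the circle fixed by each reflection, and no other nontrivial subgroup has fixed points. Since $G$ preserves orientations, we can lower the degree by $32$ by changing the map near a free orbit. The result is a $G$-homotopy equivalence.

However, $\D(V) \not\simeq \D(W)$. If $\Gamma$ is the graph of the regular action, then $\D(V)(32)^\Gamma$ is equivalent to the complement in $V$ of the $16$ planes fixed by reflections. These are complex lines in $V = X_1 \otimes_{\bR} \bC$, so the complement is the product of $\bC^\times$ and a punctured plane. Hence cup products vanish on a hyperplane in $H^1(-;\bQ)$.

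For $W$, we get the complement of a link in $S^3$. Up to a global sign, its linking numbers are
\[
l_{ij} = \operatorname{sign}\Big( \sin\frac{3\pi(i-j)}{16} \, \sin\frac{11\pi(i-j)}{16} \Big) \qquad (0 \leq i \neq j < 16).
\]
Suppose cup products vanish on the annihilator of a class $y = \sum y_j \mu_j \neq 0$ in $H_1$, where the $\mu_j$ are the meridians. This annihilator cannot surject onto $H^1$ of any boundary torus. So for every $i$, the class $y$ lies in the span of $\mu_i$ and the longitude $\sum_{j \neq i} l_{ij} \mu_j$. Thus $y_j = c_i l_{ij}$ for $j \neq i$, and all $c_i$ and $y_j$ are nonzero. It follows that $l_{i0} l_{i1}$ is independent of $i \geq 2$. But $l_{20} l_{21} = -1$ and $l_{40} l_{41} = 1$.
\end{cex}

\section{Combinatorial models}\label{sec:model}

In this section we describe $\D(V)$ in terms of finite posets. We prove two lemmas about arrangements, show that a $G$-operad is determined by its nerve, and then give a model for the nerve of $\D(V)$ (Proposition \ref{prop:model}).

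\subsection{Arrangements}

\begin{defn}
An \emph{arrangement} over a field $F$ is a finite set $I$ together with a subspace $E \subset F^I$. A \emph{map} to $E' \subset F^{I'}$ is a function $I' \to I$ such that precomposition carries $E$ into $E'$. A \emph{flat} is a subspace of $E$ cut out by some of the coordinates.

If $F = \bR$, then $Q(E) \subset \{0,+,-\}^I$ denotes the poset of sign vectors of points of $E$, where $0 < +$ and $0 < -$. We identify a sign vector with the convex cone of points that have it, and call this a \emph{face}.
\end{defn}

The functor $Q$ preserves products. After choosing a point in each face and extending linearly, we may identify $|Q(E)|$ with a compact, star-shaped neighborhood of $0$ in $E$. This identification is not natural.

\begin{defn}
Suppose $Q \to P$ is a map of finite posets and $c$ is a chain in $P$. The \emph{link} $L(c) \subset |Q|$ is the preimage of the open star of the simplex $c$.
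\end{defn}

We order chains by reverse inclusion, so that $L$ is a covariant functor.

\begin{lem}\label{lem:product}
Let $Q_1 \to P_1, \dots, Q_n \to P_n$ be maps of finite posets, with links $L_j$. Let $\U$ be a set of chains in $\prod P_j$ that is closed under enlargement. Then the preimage in $|\prod Q_j|$ of the union of the open simplices in $\U$ is naturally weakly equivalent to
\[
\hocolim_{d \in \U} \; L_1(d_1) \times \cdots \times L_n(d_n),
\]
where $d_j$ is the image of $d$ in $P_j$.
\end{lem}

\begin{proof}
The preimage is covered by the open sets $L(d)$ for $d \in \U$. The chains $d$ such that $L(d)$ contains a given point have a largest member, so they form a contractible poset. Hence the preimage is the homotopy colimit of the $L(d)$ \cite[Theorem A.3.1]{HA}. Next, a link deformation retracts onto the fiber over any interior point of its simplex. An interior point of $d$ projects to interior points of the $d_j$, and the fiber over it is the product of the fibers. Thus $L(d) \to \prod L_j(d_j)$ is an equivalence.
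\end{proof}

Now let $E$ be a real arrangement. Write a point of $|Q(E)|$ as $z = \sum t_j q_j$, where $q_0 \leq \cdots \leq q_n$, and put $u_j = t_j + \cdots + t_n$. For real $\mu \geq 1$, let $z^\mu$ be the point obtained by replacing each $u_j$ with $u_j^\mu$. This is an isotopy that preserves open simplices, and it is natural for all maps of preordered sets. For a flat $A$, define
\[
h_A(z) = \sum_{q_j \not\subset A} t_j .
\]
The sum is over a final segment of the chain, so $h_A(z^\mu) = h_A(z)^\mu$. For the same reason, $h_A(z) < h_B(z)$ if and only if some $q_j$ with $t_j > 0$ lies in $A$ but not in $B$. No coordinate takes both signs along a chain. Therefore, when $|Q(E)|$ is embedded in $E$, the functions $h_A$ and $\dist(-,A)$ are bounded by constant multiples of each other.

\begin{lem}\label{lem:scale}
Let $E = \bigoplus_m E_m$ be a grading of the vector space $E$. Suppose given finitely many triples $(A_\nu, b_\nu, m_\nu)$ such that
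\begin{enumerate}
\item $A_\nu$ is a flat and a graded subspace, and it contains $E_m$ for all $m \leq m_\nu$,
\item $b_\nu$ is a linear map on $E$ whose kernel $B_\nu$ is a flat, and
\item $b_\nu$ agrees on $A_\nu$ with $b_\nu^0 = b_\nu \circ \mathrm{pr}_{m_\nu}$.
\end{enumerate}
Let
\begin{align*}
O_\ve &= \{ z \in |Q(E)| : h_{A_\nu}(z) < \ve\, h_{B_\nu}(z) \text{ for all } \nu \}, \\
M &= \{ x \in E : b_\nu^0(x) \neq 0 \text{ for all } \nu \}.
\end{align*}
Then for small $\ve > 0$, we have $|b_\nu - b_\nu^0| < |b_\nu^0|$ on $O_\ve$, and the inclusions $O_1 \supset O_\ve \subset M$ are weak equivalences.
\end{lem}

\begin{proof}
The isotopy $z^\mu$ preserves $O_1$ and $O_\ve$, and it eventually moves any compact subset of $O_1$ into $O_\ve$. So $O_\ve \subset O_1$ is a weak equivalence. The functions $h_A$ are positively homogeneous, so $O_\ve$ is a deformation retract of the cone $O_\ve' \subset E$ that it spans.

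Make the $E_m$ orthogonal, and let $M_\ve \subset M$ be defined by the inequalities $\dist(x, A_\nu) < \ve |b_\nu^0(x)|$. Multiplying each $E_m$ by $t^m$, where $0 < t \leq 1$, multiplies the ratio $\dist(x,A_\nu)/|b_\nu^0(x)|$ by at most $t$. So $M_\ve \subset M$ is also a weak equivalence.

By (3), $|b_\nu - b_\nu^0|$ is bounded by a multiple of $\dist(-,A_\nu)$. This gives the stated inequality, and also a constant $C$ such that
\[
O'_\ve \subset M_{C\ve} \subset O'_{C^2\ve} \subset M_{C^3\ve}
\]
for small $\ve$. The composites of two consecutive inclusions are weak equivalences, and therefore all three inclusions are.
\end{proof}

\subsection{Nerves of $G$-operads}
A \emph{$G$-tree} is a finite forest of rooted trees, equipped with a $G$-action that is transitive on components \cite{Per}. Vertices may have any number of inputs, including zero. A map of $G$-trees is an equivariant map that sends each component to a component by a map in the dendroidal category. We write $\Omega_G$ for the resulting category.

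For edges $e$ and $f$, write $e \leq f$ if $e$ lies on the path from $f$ to the root. Write $e \perp f$ if they are incomparable edges in the same component. Maps of $G$-trees preserve both relations.

The \emph{nerve} $N\OO$ of a $G$-operad is the presheaf on $\Omega_G$ whose value at $T$ is the space of equivariant labellings of the vertices of $T$ by operations:
\[
N\OO(T) = \Big( \prod_{v \in T} \OO(\mathrm{in}(v)) \Big)^G .
\]
This is a product of spaces $\OO(n)^\Gamma$, one for each orbit of vertices. The next result is a variant of the comparison theorems in \cite{CM,BP2}. We give a direct proof of the form that we need.

\begin{prop}\label{prop:nerve}
If $N\OO \simeq N\OO'$ as presheaves of spaces, then $\OO \simeq \OO'$.
\end{prop}

\begin{proof}
Taking singular complexes, we work with simplicial $G$-operads. These form a simplicial model category, in which weak equivalences and fibrations are detected on the fixed points of graph subgroups \cite[Theorem I]{BP}. It suffices to show that $\Map(\OO,\OO') \to \Map(N\OO, N\OO')$ is always an equivalence of derived mapping spaces.

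The realization of a simplicial object in this category is its diagonal. The diagonal preserves degreewise weak equivalences, so it is a homotopy colimit, and it commutes with $N$. Every operad is equivalent to a cell complex, which is free in each simplicial degree. Thus we may assume that $\OO = F(S)$ is free on a $\Sigma$-free symmetric sequence $S$ of $G$-sets.

Call a map of $G$-trees \emph{inert} if it includes each component as a subtree. Call it \emph{active} if it is bijective on components and preserves their roots and their sets of leaves. Every map factors essentially uniquely as an active map followed by an inert one. Let $j$ be the inclusion of the inert subcategory, and let $Z(T)$ be the set of equivariant $S$-labellings of $T$. Then $Z$ is a presheaf on the inert subcategory. By the factorization, its homotopy left Kan extension is
\[
(j_! Z)(T) = \hocolim_{T \to T'} Z(T'),
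\]
indexed over the groupoid of active maps. This is the groupoid of equivariant substitutions of $S$-labelled trees into the vertices of $T$. Since $S$ is $\Sigma$-free, $S$-labelled trees have no nontrivial automorphisms. Their isomorphism classes are the operations of $F(S)$ (cf. \cite[\S5]{Rub}). Therefore $j_! Z \simeq NF(S)$, and $\Map(NF(S), N\OO') \simeq \Map(Z, j^* N\OO')$.

Inert maps from $G$-corollas to $T$ correspond to orbits over the $G$-set of vertices of $T$. Hence $j^* N\OO'$ is right Kan extended from the $G$-corollas. The restriction of $Z$ to the $G$-corollas is a coproduct of representables, one for each orbit $(G \times \Sigma_n)/\Gamma$ in $S$. So $\Map(Z, j^* N\OO')$ is the product of the corresponding spaces $\OO'(n)^\Gamma$, which is $\Map(F(S),\OO')$.
\end{proof}

\subsection{A model for the nerve of $\D(V)$}
We think of a chain of faces as a configuration that has several infinitely separated scales.

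\begin{const}\label{const:model}
Suppose $V \neq 0$ is embedded in a permutation representation $\bR^I$. For a $G$-tree $T$, let $V(T)$ be the vector space of $G$-maps $e \mapsto x_e$ from the edges of $T$ to $V$. Make it an arrangement by using the coordinates of all of the vectors $x_e$ and $x_e - x_f$. This is contravariantly functorial in $T$. Write $h_{ef} = h_A$ for the flat $A = \{x_e = x_f\}$, and define
\[
N_V(T) = \{ z \in |Q(V(T))| : h_{ef}(z) < h_{ee'}(z) \text{ whenever } e \leq f \text{ and } e \perp e' \}.
\]
Then $N_V$ is a presheaf on $\Omega_G$.
\end{const}

\begin{prop}\label{prop:model}
There is an equivalence of presheaves $N_V \simeq N\D(V)$.
\end{prop}

\begin{proof}
Let $Z(T)$ be the space of pairs $(x,r)$, where $x \in V(T)$ and $r$ is a positive, $G$-invariant function on edges, such that
\begin{equation}\label{eq:discs}
|x_e - x_f| + r_f \leq r_e \quad (e < f), \qquad r_e + r_{e'} \leq |x_e - x_{e'}| \quad (e \perp e').
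\end{equation}
This is a system of nested discs in $V$. Recording the position of each disc relative to the one below it gives a natural map $Z(T) \to N\D(V)(T)$. It only forgets the discs at the roots, so it is an equivalence.

Call two distinct inputs of a vertex \emph{siblings}, and let $M(T) \subset V(T)$ be the set where $x_e \neq x_{e'}$ for all siblings. Use the coordinates $y_f = x_f - x_{f^-}$, where $f^-$ is the edge directly below $f$, and $y_f = x_f$ if $f$ is a root. They identify $M(T)$ with the product of a vector space and $(\prod_v \Conf_{\mathrm{in}(v)}(V))^G$. It follows that $(x,r) \mapsto x$ is an equivalence $Z(T) \to M(T)$.

Next we compare $N_V(T)$ with $M(T)$. The functions $h_{ef}$ satisfy the ultrametric inequality. Therefore $N_V(T)$ is also defined by the conditions
\begin{equation}\label{eq:siblings}
0 < h_{aa'} \quad\text{and}\quad h_{f^- f} < h_{aa'} \qquad (a, a' \text{ siblings}, \ a < f).
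\end{equation}
Indeed, these follow from the original conditions because $h_{f^- f} \leq \max(h_{af^-}, h_{af})$. Conversely, given $e \leq f$ and $e \perp e'$, take siblings $a \leq e$ and $a' \leq e'$. Then \eqref{eq:siblings} gives $h_{ef} < h_{aa'} = h_{ee'}$. Now grade $V(T)$ by placing $y_f$ in degree equal to the height of $f$. Lemma \ref{lem:scale} applies to \eqref{eq:siblings}, with $b_\nu = b_\nu^0 = y_a - y_{a'}$ and with $A_\nu$ equal to $V(T)$ or $\{y_f = 0\}$. It shows that $N_V(T) \subset M(T)$ is a weak equivalence.

It remains to make the comparison natural. Let $\til Q$ be the set $V(T)$, preordered by sign vectors. The projection $|\til Q| \to |Q(V(T))|$ is a fiberwise homotopy equivalence, so the preimage $\til N(T)$ of $N_V(T)$ is equivalent to $N_V(T)$. There is a natural map $\ev : |\til Q| \to V(T)$ that evaluates convex combinations. It restricts to a map $\til N(T) \to M(T)$, which is a weak equivalence by the previous paragraph.

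For a space $Y$, let $\Sing^\infty Y$ be the simplicial set of germs at $\infty$ of maps $\Delta^n \times [1,\infty) \to Y$. The inclusion $\Sing Y \to \Sing^\infty Y$ is a filtered colimit of weak equivalences, so it is one too. The formula $(z,\mu) \mapsto \ev(z^\mu)$ defines a natural map $\Sing \til N(T) \to \Sing^\infty V(T)$. Form the pullback
\[
B(T) = \Sing \til N(T) \times_{\Sing^\infty V(T)} \Sing^\infty Z(T).
\]
Both factors map by weak equivalences to $\Sing^\infty M(T)$. Thus it is enough to show that $B(T) \to \Sing \til N(T)$ is a trivial Kan fibration.

Let $z : \Delta^n \to \til N(T)$, put $x = \ev(z^\mu)$, and let $K$ be the number of edges of $T$. By compactness, there is $\mu_0$ such that $|y_f| < |x_e - x_{e'}|/2K$ whenever $e < f$, $e \perp e'$, and $\mu \geq \mu_0$. We also have $x_e \neq x_{e'}$ whenever $e \perp e'$. At any point of $\Delta^n \times [\mu_0,\infty)$, the radii
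\[
r_e = \sum_{f > e} |y_f| + \eta \cdot \#\{f : f \geq e\}
\]
satisfy \eqref{eq:discs} strictly if $\eta > 0$ is small. The inequalities are affine in $r$, so a partition of unity gives a continuous strict solution $r^0$. Now suppose a solution $r$ is given over $\partial\Delta^n \times [\mu_0,\infty)$, after increasing $\mu_0$ if necessary. Extend it to any continuous, positive, invariant $r'$. Let $t \in [0,1]$ be the least number such that $(1-t) r' + t r^0$ satisfies \eqref{eq:discs}. Then $t$ is continuous and vanishes over $\partial\Delta^n$, so we have the required extension.
\end{proof}

\section{The exchange problem}\label{sec:exchange}

We now remove both the group and the operad from Theorem \ref{thm:exchange}. What remains is Theorem \ref{thm:key}, the main technical result of this paper. From here on, $k$ is a number field.

\subsection{Links of arrangements}
For an arrangement $E \subset k^I$, let $P(E)$ be the poset of supports $\{i : x_i \neq 0\}$ of the vectors $x \in E$. Write $E(p)$ for the flat of vectors supported in $p$. Since $k$ is infinite, $p \in P(E)$ if and only if no coordinate in $p$ vanishes identically on $E(p)$. Thus $P(E)$ is closed under unions, and it is unchanged by extension of scalars.

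Given a tuple $\sigma = (\sigma_1, \dots, \sigma_r)$ of embeddings $k \to \bC$, let
\[
E_\sigma = \bigoplus_{j=1}^r E \otimes_{k,\sigma_j} \bC \; \subset \; (\bC^r)^I .
\]
Real and imaginary parts make $E_\sigma$ a real arrangement, and taking supports in $I$ gives a natural map $Q(E_\sigma) \to P(E)$.

\begin{defn}
Let $\J$ be the category of pairs $(E,c)$, where $E$ is an arrangement over $k$ and $c$ is a chain in $P(E)$. A morphism $(E,c) \to (E',c')$ is a map $f$ of arrangements such that $f(c) \supset c'$. The links of the maps $Q(E_\sigma) \to P(E)$ form a diagram of finite spaces on $\J$, which we denote $L_\sigma$.
\end{defn}

Let $\mathbf 1 \in \J$ be the arrangement $k \subset k^1$, with the chain that consists of the nonempty support. Then $L_\sigma(\mathbf 1) \simeq \bC^r - 0$. Each coordinate $i$ in the largest member of $c$ defines a morphism $(E,c) \to \mathbf 1$. Pulling back the standard generator gives a class $\omega_i \in H^{2r-1}(L_\sigma(E,c);\bZ)$.

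\begin{lem}\label{lem:links}
The integral cohomology of $L_\sigma(E,c)$ is free abelian, and it is generated as a ring by the classes $\omega_i$. If $r \geq 2$, then $L_\sigma(E,c)$ is simply connected.
\end{lem}

\begin{proof}
Write $c = \{p_0 \subset \cdots \subset p_n\}$ and $p_{-1} = \varnothing$. Choose a splitting $E = E_0 \oplus \cdots \oplus E_{n+1}$ such that $E(p_m) = E_0 \oplus \cdots \oplus E_m$. Apply Lemma \ref{lem:scale} with one triple $(E(p_m)_\sigma, x_i, m)$ for each $i \in p_m - p_{m-1}$. A chain of faces contributes to $O_1$ if and only if, for each nonempty $p_m$, it contains a face with support $p_m$. To see this, consider the last face that is supported in $p_m$. So the link is $O_1$ if $p_0 \neq \varnothing$. If $p_0 = \varnothing$, then it is the part of $O_1$ in the interior of $|Q(E_\sigma)|$, which has the same homotopy type.

Thus the link is equivalent to $\prod_{m \leq n} M_m$, where $M_m \subset (E_m)_\sigma$ is the set on which $x_i \neq 0$ for all $i \in p_m - p_{m-1}$. By the inequality in Lemma \ref{lem:scale}, $\omega_i$ corresponds to the class pulled back along $x_i : M_m \to \bC^r - 0$. Each $M_m$ is the complement of finitely many subspaces of real codimension $2r$, so it is simply connected if $r \geq 2$.

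The cohomology of such a complement $M$ is computed by the usual induction on the number of distinct hyperplanes. Write $M = M' - M''$, where $M'$ is obtained by dropping the condition $x_i \neq 0$, and $M'' \subset M'$ is the zero set of $x_i$. In the Gysin sequence
\[
H^*(M') \to H^*(M) \to H^{*-2r+1}(M''),
\]
the second map sends $\omega_i \cdot y|_M$ to $\pm y|_{M''}$. By induction, every class on $M''$ is restricted from $M'$. So the sequence is short exact, and the claims follow.
\end{proof}

\subsection{The key theorem}

\begin{thm}\label{thm:key}
For any embeddings $\sigma, \tau : k \to \bC$ and any field automorphism $\gamma$ of $\bC$, there is an equivalence $L_{(\sigma,\tau)} \simeq L_{(\gamma\sigma, \gamma^{-1}\tau)}$ of diagrams of spaces on $\J$.
\end{thm}

We prove this in \S\ref{sec:proof}. Granting it for now, we obtain the exchange theorem.

\begin{proof}[Proof of Theorem \ref{thm:exchange}]
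We may assume $X \neq 0$. Let $k = \bQ(e^{2\pi i/|G|})$, and regard the elements of $\Pi$ as embeddings of $k$ in $\bC$. By Brauer's theorem, $X = X_0 \otimes_k \bC$ for a representation $X_0$ over $k$. Embed $X_0$ and $Y$ in permutation representations over $k$ and $\bR$, and define the arrangements $X_0(T)$ and $Y(T)$ as in Construction \ref{const:model}.

For $\sigma, \tau \in \Pi$, put $V = X^\sigma \oplus X^\tau \oplus Y$. Then $V(T) = X_0(T)_{(\sigma,\tau)} \times Y(T)$. Whether a face lies in the flat $\{x_e = x_f\}$ can be read off from its image in $P(X_0(T)) \times Q(Y(T))$. Hence $N_V(T)$ is the preimage of a set $\U(T)$ of chains in this poset. The set $\U(T)$ is closed under enlargement, functorial in $T$, and independent of $\sigma$ and $\tau$. Open stars in $|Q(Y(T))|$ are contractible, so Lemma \ref{lem:product} gives a natural equivalence
\[
N_V(T) \simeq \hocolim_{d \in \U(T)} L_{(\sigma,\tau)}(X_0(T), d_1).
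\]
Thus the presheaf $N_V$ depends only on the homotopy type of the diagram $L_{(\sigma,\tau)}$. Apply Theorem \ref{thm:key} with $\sigma = 1$, $\tau = \alpha\beta$, and $\gamma$ an extension of $\alpha$ to $\bC$. Propositions \ref{prop:model} and \ref{prop:nerve} finish the proof.
\end{proof}

\section{Galois symmetries of links}\label{sec:galois}

Links are not algebraic varieties, but their cohomology can be expressed in terms of sheaves. We use this to make $\Aut(\bC)$ act on their completions. Godement resolutions supply all of the coherence.

\subsection{Completions}
Fix a prime $\ell$. A space is \emph{$\ell$-finite} if it has finitely many components and finitely many nontrivial homotopy groups, all of which are finite $\ell$-groups. An \emph{$\ell$-profinite space} is a pro-object in the $\infty$-category of these, and we write $Y_\ell^\wedge$ for the completion of a space $Y$. We use the following facts (cf. \cite[\S3]{DAG} and \cite[\S2]{BdBH}).
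\begin{enumerate}
\item The $\infty$-category of $\ell$-profinite spaces has all colimits, and continuous cochains with coefficients in $\bZ/\ell^n$ carry them to limits.
\item A map is an equivalence if it is an isomorphism on mod $\ell$ cohomology.
\item Completion preserves colimits, finite products, and $\bZ/\ell^n$-cochains.
\item If $Y$ is finite and simply connected, then $\Map(*,Y_\ell^\wedge)$ is simply connected, with homotopy groups $\pi_n Y \otimes \bZ_\ell$.
\end{enumerate}

\subsection{The Galois action}
Let $\chi = (\chi_\ell) : \Aut(\bC) \to \widehat{\bZ}^\times$ be the cyclotomic character.

\begin{prop}\label{prop:galois}
For any embedding $\sigma : k \to \bC$ and any $\gamma \in \Aut(\bC)$, there is an equivalence $\gamma_* : (L_\sigma)^\wedge_\ell \to (L_{\gamma\sigma})^\wedge_\ell$ of diagrams on $\J$, such that $\gamma^* \omega_i = \chi_\ell(\gamma)\, \omega_i$ for all $i$.
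\end{prop}

\begin{proof}
Consider three topoi attached to an arrangement $E$: the \'etale topos of the complex affine space $E_\sigma$, the topos of sheaves on the topological space $E_\sigma$, and the topos of sheaves on $Q(E_\sigma)$, in which the upward closed sets are open. There are natural morphisms
\[
Z_{\mathrm{et}} \leftarrow Z_{\mathrm{an}} \rightarrow Z_Q .
\]
Equip the first two with the complex points of $E_\sigma$, and the third with the points of $Q(E_\sigma)$. Each point has a support in $P = P(E)$, and the points with support $p$ form a locally closed stratum, with inclusion $j_p$. The morphisms respect this structure.

Let $Z$ be any of the three. For $p \in P$, let $\Theta_p F = \prod_x x_* x^* F$, where $x$ ranges over the points with support $p$. This is a left exact monad on sheaves of sets. For a simplex $s = (p_0 \leq \cdots \leq p_n)$ of $P$, the functor
\[
\Lambda \mapsto \Gamma(Z, \Theta_{p_0} \cdots \Theta_{p_n} \underline{\Lambda})
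\]
on finite sets is left exact. So it is the functor of continuous maps out of a profinite set $K_Z(s)$. The units and multiplications of the monads make $K_Z$ a presheaf on the category of simplices of $P$. As usual for the Godement construction, it is functorial for morphisms of topoi that respect the chosen points and cover a map of posets. Define
\[
K_Z(E,c) = \colim_{\mathrm{im}(s) \supset c} K_Z(s)
\]
in $\ell$-profinite spaces. We obtain maps $K_{\mathrm{et}} \leftarrow K_{\mathrm{an}} \to K_Q$ of diagrams on $\J$.

Write $c = \{p_0 < \cdots < p_n\}$. The simplices with image exactly $c$ form a category isomorphic to the $(n+1)$-fold power of the simplex category $\Delta$. It is coreflective in the category of simplices whose image contains $c$, because we can delete the other vertices. So for $\Lambda = \bZ/\ell^m$, the cochains of $K_Z(E,c)$ are the total complex of $\Gamma(Z, \Theta_{p_0}^{\bullet+1} \cdots \Theta_{p_n}^{\bullet+1} \underline{\Lambda})$. The functor $\Theta_p$ is exact on abelian sheaves, and $\Theta_p^{\bullet+1} F$ is the direct image of the Godement resolution of $j_p^* F$. Therefore
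\begin{equation}\label{eq:sheaf}
C^*(K_Z(E,c);\Lambda) \simeq R\Gamma\big(Z, \, Rj_{p_0 *} j_{p_0}^* \cdots Rj_{p_n *} j_{p_n}^* \underline{\Lambda}\big).
\end{equation}

For morphisms of complex varieties, derived direct images preserve constructible torsion sheaves and commute with passage to the classical topology \cite[XVI, 4.1 and 5.1]{SGA4}. By \eqref{eq:sheaf}, the map $K_{\mathrm{an}} \to K_{\mathrm{et}}$ is an equivalence.

The analogous statement for $\pi : E_\sigma \to Q(E_\sigma)$ is elementary. Let $\Phi$ be a locally closed set of faces, let $B$ be a convex open set, and let $\Phi_B \subset \Phi$ consist of the faces that meet $B$. We claim that
\[
R\Gamma(\Phi_B, F) \simeq R\Gamma(B \cap \pi^{-1}\Phi, \pi^* F)
\]
for every abelian sheaf $F$ on $\Phi_B$. After resolving, we may assume $F$ is constant on the closure of one face $q$. Then $\pi^* F$ is constant on $\overline q \cap B \cap \pi^{-1}\Phi$, which is star-shaped about any point of $q \cap B$. This proves the claim. Taking $B$ to be a small ball shows that $\pi^*$ commutes with each $Rj_{p*}$, and taking $B = E_\sigma$ shows that it preserves cohomology. So $K_{\mathrm{an}} \to K_Q$ is an equivalence.

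The set $K_Q(s)$ is just the finite set of simplices of $Q(E_\sigma)$ over $s$. Hence $K_Q(E,c)$ is the completed nerve of the category of simplices of $Q(E_\sigma)$ whose image in $P$ contains $c$. By Quillen's Theorem A and the coreflection above, we may replace simplices with chains. The poset of these chains is naturally equivalent to $L_\sigma(E,c)$, by Lemma \ref{lem:product} for the identity map of $Q(E_\sigma)$. Altogether, $K_{\mathrm{et}} \simeq (L_\sigma)^\wedge_\ell$.

Finally, $\gamma$ induces a natural isomorphism of schemes $E_\sigma \to E_{\gamma\sigma}$, which applies $\gamma$ to the coordinates of complex points. It preserves supports, so it identifies the two diagrams $K_{\mathrm{et}}$. This defines $\gamma_*$. By naturality, it suffices to compute $\gamma^*$ at the object $\mathbf 1$. There \eqref{eq:sheaf} is the \'etale cohomology of $\mathbb{G}_m$, and $\gamma$ acts on $\pi_1(\mathbb{G}_m) = \widehat{\bZ}(1)$ through $\chi$.
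\end{proof}

\section{The proof of Theorem \ref{thm:key}}\label{sec:proof}

Proposition \ref{prop:galois} gives Theorem \ref{thm:key} after completion. In this section, we construct a rational equivalence as well, and we show that the two agree over the finite ad\`eles $\bA = \bQ \otimes \widehat{\bZ}$. An \emph{algebra} will mean a commutative differential graded algebra over a $\bQ$-algebra $R$. Diagrams of these, with the projective model structure, model diagrams of $E_\infty$-algebras.

\subsection{Weights}
The following lemma is a version of the principle that purity implies formality (cf. \cite{Sul2,CH}).

\begin{lem}\label{lem:split}
Let $A$ be a diagram of algebras over $R$ whose cohomology is objectwise finitely generated and free in each degree, and bounded. Suppose that either
\begin{enumerate}
\item $x$ is an endomorphism of $A$ that acts on $H^n$ by $q^n$, where $q$ and all $q^n - 1$ with $n > 0$ are units of $R$, or
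\item $R = \bQ$, and $x$ is a derivation of $A$ that commutes with the differential and acts on $H^n$ by $n$.
\end{enumerate}
Then there is an equivalence $A \simeq H^*(A)$ that induces the identity on cohomology and commutes with $x$ up to homotopy.
\end{lem}

\begin{proof}
Let $c_n$ be $q^n$ in case (1) and $n$ in case (2). Make the derived $\infty$-category of $R[x]$ symmetric monoidal under $\otimes_R$, letting $x$ act by $x \otimes x$ in case (1) and by $x \otimes 1 + 1 \otimes x$ in case (2). Let $\mathcal P$ be the full subcategory of complexes with cohomology as in the statement, on which $x$ acts by $c_n$ in degree $n$. It is closed under tensor products.

For $M, N \in \mathcal P$, the mapping spectrum is the fiber of the self-map $f \mapsto xf - fx$ of $R\Hom_R(M,N)$. We have
\[
\pi_j R\Hom_R(M,N) = \bigoplus_n \Hom_R(H^n M, H^{n-j} N),
\]
and the self-map multiplies the $n$th summand by $c_{n-j} - c_n$. This is a unit if $j \neq 0$, and it is zero if $j = 0$. So the mapping space is the discrete set of graded maps $H^* M \to H^* N$. Thus cohomology is a fully faithful, symmetric monoidal functor from $\mathcal P$ to the ordinary category of graded $R$-modules. It is therefore fully faithful on diagrams of commutative algebras, and $A$ and $H^*(A)$ have the same image.
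\end{proof}

For a single embedding $\sigma$, let $A_\sigma$ be the diagram of rational cochain algebras of $L_\sigma$. Any two embeddings differ by an element of $\Aut(\bC)$. By Proposition \ref{prop:galois}, the homogeneous relations among the classes $\omega_i$ do not depend on $\sigma$. By Lemma \ref{lem:links}, we may therefore identify all of the diagrams $H^*(A_\sigma)$ with a single diagram $\HH$, by matching the $\omega_i$. Under this identification, $\gamma^*$ acts on $\HH^n \otimes \bQ_\ell$ by $\chi_\ell(\gamma)^n$.

\begin{prop}\label{prop:formal}
There is an equivalence $A_\sigma \simeq \HH$ over $\bQ$ that induces the identity on cohomology.
\end{prop}

\begin{proof}
Let $R = \bQ_\ell$, and choose $\gamma$ that fixes $\sigma(k)$ pointwise and such that $\chi_\ell(\gamma)$ has infinite order. By Lemma \ref{lem:split}(1), the statement holds over $R$. We descend by lifting the Euler derivation (cf. \cite{Man}).

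Let $A$ be a cofibrant model of $A_\sigma$, and use the subscript $R$ for base change. There is a quasi-isomorphism $\varphi : A_R \to \HH_R$ that induces the identity, and it is necessarily surjective. Let $\partial$ be the derivation of $\HH_R$ that multiplies $\HH_R^n$ by $n$. Lift the algebra map $(1, \partial\varphi)$ along the trivial fibration of square-zero extensions
\[
A_R \oplus A_R \to A_R \oplus \HH_R .
\]
This gives a derivation $x$ of $A_R$ that induces $\partial$. If $t : R \to \bQ$ is a $\bQ$-linear retraction, then $(1 \otimes t) \circ x|_A$ is a derivation of $A$ that acts on $H^n$ by $n$. Now apply Lemma \ref{lem:split}(2).
\end{proof}

\subsection{Cancellation}

\begin{const}
For $(E,c) \in \J$, let $\U(E,c)$ be the poset of chains in $P(E) \times P(E)$ whose image under the union map to $P(E)$ contains $c$. This is a functor from $\J$ to finite posets. Given $\J$-diagrams $K$ and $K'$ in an $\infty$-category with finite products and finite colimits, define
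\[
(K \boxtimes K')(E,c) = \colim_{d \in \U(E,c)} K(E,d_1) \times K'(E,d_2).
\]
Formally, this is a left Kan extension along the projection to $\J$ from the Grothendieck construction of $\U$. It is a functor of the pair $(K,K')$. Dually, we define $\boxtimes$ for contravariant diagrams of algebras, using tensor products and finite homotopy limits.
\end{const}

Lemma \ref{lem:product} says that
\begin{equation}\label{eq:box}
L_\sigma \boxtimes L_\tau \simeq L_{(\sigma,\tau)}.
\end{equation}
For diagrams of finite spaces, $\boxtimes$ commutes with completion and with cochains. For algebras, it commutes with base change. In particular, $\HH \boxtimes \HH$ is a model for the rational cochains of $L_{(\sigma,\tau)}$.

The diagram $\HH_R = \HH \otimes R$ may have many homotopy automorphisms that act trivially on cohomology. The point of the next result is that all of them become trivial in the product.

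\begin{prop}\label{prop:cancel}
Let $R$ be a $\bQ$-algebra and $t \in R^\times$. Suppose $u$ and $u'$ are homotopy automorphisms of $\HH_R$ that act on $n$th cohomology by $t^n$ and $t^{-n}$. Then $u \boxtimes u'$ is homotopic to the identity of $\HH_R \boxtimes \HH_R$.
\end{prop}

\begin{proof}
For $a \in R^\times$, let $w_a$ be the strict automorphism that multiplies $\HH_R^n$ by $a^n$. We first show that
\begin{equation}\label{eq:move}
w_a \boxtimes 1 \simeq 1 \boxtimes w_a .
\end{equation}
Give $\HH^m \otimes \HH^n$ the weight $m - n$. If we compute homotopy limits by the Thom--Whitney construction, then $\HH \boxtimes \HH$ is a strict diagram of algebras with an additional grading by weight. Its cohomology at $\mathbf 1$ is that of $S^3$. Interchanging the two factors gives an automorphism that negates weights, so the one-dimensional group $H^3$ has weight zero. By Lemma \ref{lem:links}, the cohomology at every other object is generated by classes pulled back from this group. So all cohomology has weight zero, and the inclusion of the weight zero subalgebra is an equivalence. After base change to $R$, the map $w_a \boxtimes w_a^{-1}$ is the identity on that subalgebra. This proves \eqref{eq:move}.

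Now let $v$ be a homotopy automorphism of $\HH_R$ that is the identity on cohomology. Applying Lemma \ref{lem:split}(1) to $x = v w_2$, we find that $v w_2 \simeq g^{-1} w_2\, g$ for some homotopy automorphism $g$. By \eqref{eq:move}, the map $w_2 \boxtimes 1$ commutes with $g \boxtimes 1$ up to homotopy. Hence $(v w_2) \boxtimes 1 \simeq w_2 \boxtimes 1$, and so $v \boxtimes 1 \simeq 1$. Similarly, $1 \boxtimes v \simeq 1$. Therefore $u \boxtimes u' \simeq w_t \boxtimes w_t^{-1} \simeq 1$.
\end{proof}

\subsection{The arithmetic square}
Suppose $K = (K_\ell)$ consists of an $\ell$-profinite space for each prime $\ell$. Define
\[
\Map(*,K) = \prod_\ell \Map(*,K_\ell), \qquad C^*(K;\bA) = \bQ \otimes \prod_\ell \lim_n C^*(K_\ell;\bZ/\ell^n).
\]
An \emph{arithmetic triple} consists of such a family $K$, an algebra $A$ over $\bQ$, and an equivalence of $\bA$-algebras $A \otimes \bA \simeq C^*(K;\bA)$. A point of $K$ then determines a map $A \to \bA$, so we can form the homotopy pullback
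\[
\Psi(K,A) = \Map(*,K) \times_{\Map(A,\bA)} \Map(A,\bQ).
\]
This is a functor of the triple. A finite space $Y$ naturally determines a triple, with $K = \widehat Y = (Y^\wedge_\ell)$ and $A = C^*(Y;\bQ)$. Sullivan's arithmetic square takes the following form.

\begin{lem}\label{lem:square}
If $Y$ is finite and simply connected, then the natural map $Y \to \Psi(\widehat Y, C^*(Y;\bQ))$ is an equivalence.
\end{lem}

\begin{proof}
By the theory of minimal models \cite{Sul2}, the space $\Map(C^*(Y;\bQ),R)$ is simply connected with homotopy groups $\pi_n Y \otimes R$, for any $\bQ$-algebra $R$. Thus the homotopy groups of the cospan are
\[
\pi_n Y \otimes \widehat{\bZ} \to \pi_n Y \otimes \bA \leftarrow \pi_n Y \otimes \bQ .
\]
These are the canonical maps. Indeed, by naturality it suffices to check this for $Y = S^n$, where all three groups are detected on $H^n$. The lemma now follows by tensoring the exact sequence $0 \to \bZ \to \widehat{\bZ} \oplus \bQ \to \bA \to 0$ of flat groups with $\pi_n Y$.
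\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Let $L = L_{(\sigma,\tau)}$ and $L' = L_{(\gamma\sigma,\gamma^{-1}\tau)}$. By \eqref{eq:box} and Proposition \ref{prop:galois}, there is an equivalence
\[
f = \gamma_* \boxtimes (\gamma^{-1})_* : \widehat L \to \widehat{L'} .
\]
Choose equivalences as in Proposition \ref{prop:formal} for the four embeddings $\sigma$, $\tau$, $\gamma\sigma$, and $\gamma^{-1}\tau$. They identify both $C^*(L;\bQ)$ and $C^*(L';\bQ)$ with $\HH \boxtimes \HH$, and so they give an equivalence $g : C^*(L';\bQ) \to C^*(L;\bQ)$.

Under these identifications, $g \otimes \bA$ is the identity of $\HH_{\bA} \boxtimes \HH_{\bA}$. The map induced by $f$ on $\bA$-cochains is $u \boxtimes u'$, where $u$ and $u'$ are the automorphisms of $\HH_{\bA}$ induced by $\gamma_*$ and $(\gamma^{-1})_*$. These act on $n$th cohomology by $\chi(\gamma)^n$ and $\chi(\gamma)^{-n}$. By Proposition \ref{prop:cancel}, there is a homotopy $f^* \simeq g \otimes \bA$ of maps of diagrams.

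The maps $f$ and $g$, together with this homotopy, form an equivalence between the diagrams of arithmetic triples determined by $L$ and $L'$. All values of $L$ and $L'$ are finite and simply connected, by Lemma \ref{lem:links}. Applying $\Psi$ and Lemma \ref{lem:square} gives $L \simeq L'$.
\end{proof}

This completes the proofs of the results in \S\ref{sec:class}. We close by recording what happens one prime at a time, where no cancellation is needed.

\begin{cor}\label{cor:local}
Let $G$ be any finite group, and let $V$ and $W$ be complex representations such that $\dim V^H = \dim W^H$ for all $H \subset G$. Then the presheaves $N\D(V)$ and $N\D(W)$ have equivalent $\ell$-profinite completions for every prime $\ell$, and they have equivalent diagrams of rational cochain algebras.
\end{cor}

\begin{proof}
By Lemma \ref{lem:dims}, there are representations $X_j$ over $k = \bQ(e^{2\pi i/|G|})$ and elements $\alpha_j \in \Pi$ such that $V = \bigoplus X_j \otimes_k \bC$ and $W = \bigoplus X_j \otimes_{k,\alpha_j} \bC$. As in the proof of Theorem \ref{thm:exchange}, we have
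\[
N\D(W)(T) \simeq \hocolim_{d \in \U(T)} \prod_j L_{\alpha_j}(X_j(T), d_j),
\]
where the finite poset $\U(T)$ does not depend on the $\alpha_j$. The same formula holds for $V$, with every $\alpha_j = 1$. Now apply Propositions \ref{prop:galois} and \ref{prop:formal}.
\end{proof}

\end{document}
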